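\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{fact}[theo]{Fact}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rb}{{\bf r}}
\newcommand{\sv}{{\bf s}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nib}[1]{\medskip\noindent{\bf #1}}

\title{Packing tight five-cycles and books in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\delta(F,n)$ be the least minimum codegree which forces a perfect $F$-packing in a $k$-uniform hypergraph on $n$ vertices. We prove that $\delta(C_5,n)=4n/7+o(n)$, where $C_5$ is the $3$-uniform tight cycle on five vertices. This determines a threshold left open by Falgas-Ravry and Zhao. For every $k\geq 3$ we also find the asymptotic value of $\delta(F_k,n)$, where the book $F_k$ is the $k$-graph whose absence characterises hypergraphs with independent neighbourhoods. The answer depends on the parity of $k$; for the $3$-graph $F_3$, also known as $F_{3,2}$, it is $8n/15+o(n)$.
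\end{abstract}
\maketitle

\section{Introduction}

\subsection{Basic notions}
A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called \emph{edges}, of a vertex set $V(H)$. The \emph{neighbourhood} $N(S)$ of a set $S$ of $k-1$ vertices consists of those $v$ for which $S\cup\{v\}$ is an edge. The smallest size of a neighbourhood is the \emph{minimum codegree} $\delta(H)$.

Given a $k$-graph $F$, a \emph{perfect $F$-packing} in $H$ is a family of copies of $F$ whose vertex sets partition $V(H)$. For $n$ divisible by $|V(F)|$, let $\delta(F,n)$ be the least $d$ for which $\delta(H)\geq d$ forces such a packing in every $k$-graph $H$ of order $n$. We are interested in the growth of $\delta(F,n)$ for fixed $F$.

\subsection{Perfect packings: known results}
For graphs, the Hajnal--Szemer\'edi theorem~\cite{HSz} gives $\delta(F,n)$ when $F$ is complete, and a theorem of K\"uhn and Osthus~\cite{KO} gives it to within a constant for all $F$. For $k\geq 3$ most results concern $k$-partite $F$; these are surveyed by Zhao~\cite{Z}.

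Outside that class few thresholds are known. Lo and Markstr\"om~\cite{LM1,LM2} proved that $\delta(K_4^3-e,n)=n/2+o(n)$ and $\delta(K_4^3,n)=3n/4+o(n)$. The exact values for large $n$ are due to Han, Lo, Treglown and Zhao~\cite{HLTZ} and to Keevash and Mycroft~\cite{KM} respectively. Bowtell, Kathapurkar, Morrison and Mycroft~\cite{BKMM} showed that the threshold for the generalised triangle $\{123,124,345\}$ is $2n/5$, and Liu, Nie, Yang and Zhang~\cite{LNYZ} treated its $k$-uniform analogue.

The \emph{tight cycle} $C_s^k$ has $s$ cyclically ordered vertices, any $k$ consecutive ones forming an edge. Han, Lo and Sanhueza-Matamala~\cite{HLS} proved that $\delta(C_s^k,n)\leq (1/2+1/(2s)+o(1))n$ for $s\geq 5k^2$, which is sharp for even $k$ and suitable $s$. Their theorem does not apply to short cycles such as $C_5:=C_5^3$. Falgas-Ravry and Zhao~\cite{FZ} found that the codegree needed for every vertex to lie in some copy of $C_5$ is $n/2+O(1)$. They also tabulated the Tur\'an, codegree, covering and packing densities of $K_4^3$, $K_4^3-e$ and $C_5$. The packing density of $C_5$ is the one entry of their table for which they had neither a value nor a conjecture.

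\subsection{Perfect packings: new results}
Our main theorem supplies this value.

\begin{theo}\label{cycle}
$\delta(C_5,n)=4n/7+o(n)$.
\end{theo}

The \emph{book} $F_k$ has a \emph{spine} $S$ of $k-1$ vertices and $k$ further vertices $v_1,\dots,v_k$, its \emph{pages}. Its edges are the sets $S\cup\{v_i\}$ and the set $\{v_1,\dots,v_k\}$. Thus a $k$-graph is $F_k$-free precisely when all its neighbourhoods are independent. The Tur\'an problem for books has received much attention (see~\cite{BFMP}), and Falgas-Ravry, Marchant, Pikhurko and Vaughan~\cite{FMPV} showed that the codegree which forces a single copy of $F_3=F_{3,2}$ is $n/3+o(n)$. Our second theorem gives the packing threshold in every uniformity.

\begin{theo}\label{book}
For $k\geq 3$ we have
$$\delta(F_k,n)=\begin{cases}
\left(\frac12+\frac{1}{2(2k-1)}\right)n+o(n)&\mbox{if $k$ is even,}\\[4pt]
\left(\frac12+\frac{1}{2(2k-1)(2k-3)}\right)n+o(n)&\mbox{if $k$ is odd.}
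\end{cases}$$
In particular $\delta(F_{3,2},n)=8n/15+o(n)$.
\end{theo}

\subsection{Layout of the paper}
The lower bounds are proved in Section~\ref{sec:extremal}. Section~\ref{sec:reduction} derives the upper bounds from four lemmas, and Section~\ref{sec:outline} describes the ideas behind these. Section~\ref{sec:hom} develops our tool for finding copies of $C_5$. The two lemmas on $C_5$ are proved in Section~\ref{sec:cycle}, and the two on books in Section~\ref{sec:book}. Section~\ref{sec:conc} contains some questions.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and abbreviate $\{x,y\}$ to $xy$. A \emph{non-neighbour} of $S$ is any vertex outside $N(S)$. If $f$ is a function on vertices, then $f(S):=\sum_{v\in S}f(v)$. The indicator vector of $S$ is $\one_S$. A statement made under the assumption $x\ll y$ is asserted for all $x>0$ which are small enough in terms of $y$ and the fixed $k$-graph $F$. Rounding is ignored where it is immaterial.

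\section{Extremal examples}\label{sec:extremal}

Put $\tau(C_5):=1/7$. Put $\tau(F_k):=1/(2k-1)$ for even $k$, and $\tau(F_k):=1/((2k-1)(2k-3))$ for odd $k$. Both theorems then state that $\delta(F,n)=(1+\tau(F))n/2+o(n)$. The lower bounds come from adding vertices of full degree to a parity construction, as was done for tight cycles in~\cite{HLS}.

\begin{prop}\label{lower}
Let $F$ be $F_k$, or $C_5$ with $k=3$, and let $\tau=\tau(F)$. For all large $n$ there is a $k$-graph $H$ of order $n$ with $\delta(H)\geq(1+\tau)n/2-k$ and no perfect $F$-packing.
\end{prop}

\begin{proof}
Partition the vertices into $A,B,T$ with $|T|=\lceil\tau n\rceil-1$ and $|A|=\lceil(n-|T|)/2\rceil$, so
\begin{equation}\label{sizes}
|T|<\tau n\quad\mbox{and}\quad |A|>(1-\tau)n/2 .
\end{equation}
A $k$-set is an edge if it meets $T$ or has an odd number of vertices in $B$. Then $A$ is independent, and $\delta(H)\geq|T|+|B|-(k-1)\geq(1+\tau)n/2-k$. Suppose that $H$ has a perfect $F$-packing.

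If a copy $v_1\dots v_5$ of $C_5$ avoids $T$, then $v_i$ and $v_{i+3}$ lie in the same part for each $i$, so the copy lies in $B$. Any other copy has at most three vertices in $A$, because any four of its vertices span an edge. So for $F=C_5$ we get $|A|\leq 3|T|$, contrary to~\eqref{sizes}.

If a copy of $F_k$ avoids $T$, then its pages lie in a single part. As they form an edge, this part is $B$ and $k$ is odd. For even $k$ we get $|T|\geq n/(2k-1)$, contrary to~\eqref{sizes}. For odd $k$, a copy avoiding $T$ has at most $k-1$ vertices in $A$. Every copy has at most $2k-3$ vertices in $A$, since no vertex of $F_k$ lies in all its edges. Hence
$$|A|\leq\frac{k-1}{2k-1}n+(k-2)|T|<\left(\frac{k-1}{2k-1}+(k-2)\tau\right)n=\frac{1-\tau}{2}n,$$
which again contradicts~\eqref{sizes}.
\end{proof}

\section{Reduction to orderings and labellings}\label{sec:reduction}

We use two results from the literature. The first follows from Lang's theorem that a packing threshold is the maximum of the corresponding space, divisibility and covering thresholds. (Lang allows homomorphic images of $F$ in the three conditions; we need only copies.)

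\begin{theo}[Lang~{\cite[Theorem~1.1]{L}}]\label{lang}
Let $F$ be a $k$-graph on $m$ vertices and let $0<\delta<1$. Suppose that for every $\alpha>0$ and all large $n$ divisible by $m$, every $k$-graph $H$ of order $n$ with $\delta(H)\geq(\delta+\alpha)n$ has the following properties.
\begin{enumerate}[(i)]
\item Every vertex lies in a copy of $F$.
\item $\one_{V(H)}$ is a non-negative real combination of the vectors $\one_{V(K)}$, where $K$ ranges over the copies of $F$ in $H$.
\item $\one_{V(H)}$ is an integer combination of these vectors.
\end{enumerate}
Then $\delta(F,n)\leq\delta n+o(n)$.
\end{theo}

\begin{theo}[Falgas-Ravry and Zhao~\cite{FZ}]\label{cover}
If $H$ is a $3$-graph of sufficiently large order $n$ and $\delta(H)>n/2$, then every vertex of $H$ lies in a copy of $C_5$.
\end{theo}

Let $V(H)=[n]$ and $\rb\in[0,1]^m$. A copy of $F$ is \emph{$(\rb,M)$-early} if its vertices can be listed as $v_1,\dots,v_m$, in any order, with $v_i\leq\max(M,r_in)$ for each $i$. A \emph{labelling} of $H$ is a map $\lambda:V(H)\to\Z_p$ for some prime $p$. It is \emph{$F$-invariant} if the sum $\lambda(V(K))$ is the same for all copies $K$ of $F$.

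The next proposition restates (ii) and (iii) in these terms. Both its use of Farkas' lemma with vertices ordered by weight, and its use of lattices, follow Keevash and Mycroft~\cite{KM}; see also~\cite{BKMM}.

\begin{prop}\label{reduce}
Let $F$ be a $k$-graph on $m$ vertices and let $0<\delta<1$. Let $\rb,\sv\in(\{0\}\cup[1/3,1])^m$ and $\mu\in[0,1]$ satisfy
\begin{equation}\label{dom}
\phi(x):=\mu|\{i:r_i>x\}|+(1-\mu)|\{i:s_i>x\}|\leq m(1-x)\quad\mbox{for all $x\in[0,1]$.}
\end{equation}
Suppose that whenever $1/n\ll1/M\ll\alpha$, the following hold in every $k$-graph $H$ on $[n]$ with $\delta(H)\geq(\delta+\alpha)n$.
\begin{enumerate}[(a)]
\item Every vertex lies in a copy of $F$.
\item There are an $(\rb,M)$-early copy and an $(\sv,M)$-early copy of $F$.
\item Every $F$-invariant labelling is constant.
\end{enumerate}
Then $\delta(F,n)\leq\delta n+o(n)$.
\end{prop}

\begin{proof}
We check (ii) and (iii) of Theorem~\ref{lang}. If (ii) fails, then Farkas' lemma gives $w:V(H)\to\mathbb R$ with $w(V(H))<0$ and $w(V(K))\geq0$ for every copy $K$. Number the vertices so that $w(1)\leq\dots\leq w(n)$, and put $n'=(1-\alpha/2)n$. The subgraph induced by $[n']$ has minimum codegree at least $(\delta+\alpha/2)n'$. So it has a copy $K_0$ containing vertex $1$, an $(\rb,M)$-early copy $K_1$ and an $(\sv,M)$-early copy $K_2$. Let $K$ be $K_0$ with probability $\alpha/6$, and otherwise let $K$ be $K_1$ or $K_2$ in the ratio $\mu:1-\mu$. We claim that
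$$\mathbb E|V(K)\sm[j]|\leq m(1-j/n)\quad\mbox{for $1\leq j<n$.}$$
For $j<M$ the left side is at most $m-\alpha/6$, and for $j\geq n'$ it is zero. For other $j$ put $x=\max(j/n',1/3)$. Since $\phi$ is constant on $[0,1/3)$, we have $\phi(j/n')\leq m(1-x)$. The left side is therefore at most $m(1-x+\alpha/6)\leq m(1-xn'/n)\leq m(1-j/n)$, as claimed. Now
$$\mathbb E\,w(V(K))=mw(1)+\sum_{j<n}\big(w(j+1)-w(j)\big)\mathbb E|V(K)\sm[j]|\leq\frac mn w(V(H))<0,$$
a contradiction.

For (iii), let $\mathcal Z$ be the group of integer vectors on $V(H)$ with sum zero, and let $\mathcal L\subseteq\mathcal Z$ be generated by the differences $\one_{V(K)}-\one_{V(K')}$ of copies. If $\mathcal L\neq\mathcal Z$, then some non-zero homomorphism $\psi:\mathcal Z\to\Z_p$, with $p$ prime, vanishes on $\mathcal L$. Then $\lambda(v):=\psi(\one_{\{v\}}-\one_{\{1\}})$ is a non-constant $F$-invariant labelling, contrary to (c). So $\mathcal L=\mathcal Z$, and in particular $\one_{V(H)}-(n/m)\one_{V(K)}\in\mathcal L$ for any copy $K$.
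\end{proof}

The rest of the paper is devoted to the following four lemmas.

\begin{lemma}\label{cycleearly}
Suppose that $1/n\ll1/M\ll\alpha$, and let $H$ be a $3$-graph on $[n]$ with $\delta(H)\geq(4/7+\alpha)n$. Then $H$ has an $(\rb,M)$-early copy and an $(\sv,M)$-early copy of $C_5$, where
$$\rb=\left(0,0,0,\tfrac37,\tfrac67\right)\quad\mbox{and}\quad\sv=\left(\tfrac37,\tfrac37,\tfrac37,\tfrac35,\tfrac45\right).$$
\end{lemma}

\begin{lemma}\label{cyclelabel}
Suppose that $1/n\ll\alpha$, and let $H$ be a $3$-graph of order $n$ with $\delta(H)\geq(4/7+\alpha)n$. Then every $C_5$-invariant labelling of $H$ is constant.
\end{lemma}

\begin{lemma}\label{bookearly}
Let $k\geq3$, $\tau=\tau(F_k)$, $\beta=(1-\tau)/2$ and $g=1/(2k-1)-\tau$. Suppose that $1/n\ll1/M\ll\alpha$, and let $H$ be a $k$-graph on $[n]$ with $\delta(H)\geq(1-\beta+\alpha)n$. Then $H$ has an $(\rb,M)$-early copy of $F_k$, and if $k$ is odd also an $(\sv,M)$-early copy, where
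$$\rb=(\underbrace{0,\dots,0}_{2k-3},\beta,2\beta)\quad\mbox{and}\quad
\sv=(\underbrace{0,\dots,0}_{k-1},\beta,\underbrace{\beta+g,\dots,\beta+g}_{k-2},2\beta-g).$$
\end{lemma}

\begin{lemma}\label{booklabel}
Let $k\geq3$ and $1/n\ll\alpha$, and let $H$ be a $k$-graph of order $n$ with $\delta(H)\geq(1/2+\alpha)n$. Then every $F_k$-invariant labelling of $H$ is constant.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{cycle} and~\ref{book}]
The lower bounds are Proposition~\ref{lower}. For the upper bounds apply Proposition~\ref{reduce} with $\delta=(1+\tau)/2$. The four lemmas give (b) and (c). For $C_5$, Theorem~\ref{cover} gives (a). For $F_k$, choose a spine $S$ containing the given vertex, a set $P$ of $k-1$ pages in $N(S)$, and a last page in $N(S)\cap N(P)$.

It remains to verify~\eqref{dom}. On each interval where $\phi$ is a positive constant, we compare it with the value of $m(1-x)$ at the right endpoint.

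For $C_5$ take $\mu=5/7$. The values of $\phi$ are $20/7$, $9/7$, $1$, $5/7$, and the corresponding values of $m(1-x)$ are $20/7$, $2$, $1$, $5/7$.

For $F_k$ we have $m=2k-1$. If $k$ is even take $\mu=1$ and $\sv=\rb$. The values of $\phi$ are $2$ and $1$, to be compared with $k$ and $1$. If $k$ is odd take $\mu=1/(2k-3)=m\tau$. The values of $\phi$ are then
\begin{gather*}
k-(k-2)\mu=m(1-\beta),\qquad k-1-(k-2)\mu\leq m(1-\beta-g),\\
1=m(1-2\beta+g),\qquad \mu=m(1-2\beta).
\end{gather*}
So~\eqref{dom} holds in all cases.
\end{proof}

\section{Outline of the proofs}\label{sec:outline}

Each vertex of $C_5$ lies in three edges. To embed the last vertex greedily we would need three neighbourhoods to intersect, and this is only guaranteed above codegree $2n/3$. We get round this by taking two or three vertices of the cycle from a sequence of vertices which all behave alike. There are then many interchangeable choices for one of them, and the resulting neighbourhoods together almost cover one of the other two. In effect only two neighbourhoods need to intersect.

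This immediately gives the first copy in Lemma~\ref{cycleearly}. If the second copy does not exist, then the first $4n/5$ vertices resemble the parity construction of Section~\ref{sec:extremal}. We locate a set which plays the part of $B$, and it is dense enough to contain the required copy. Lemma~\ref{bookearly} also rests on recovering a parity structure.

For Lemma~\ref{cyclelabel}, the same tool shows that certain intersections of two neighbourhoods are almost monochromatic. From almost any pair of differently labelled vertices we obtain three such sets, which cover more than $5n/7$ vertices. We can do this starting from either vertex of the pair. Comparing the outcomes leaves only $p=2$ and $p=3$, which we exclude by counting.

\section{Homogeneous sequences}\label{sec:hom}

In this section $H$ is a $3$-graph on at most $n$ vertices, with a partition $V_1,\dots,V_L$ of its vertex set. Where no partition is mentioned we use the trivial one. Any two vertices of $C_5$ lie in a common edge. So five vertices in cyclic order, with all consecutive triples being edges, are automatically distinct.

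A sequence of distinct vertices is \emph{$r$-homogeneous} if the following holds for each $t\leq r$. Whenever $B(z_1,\dots,z_t)$ is a Boolean expression in the sets $N(z_iz_j)$ and $V_\ell$, its size varies by at most $n/r$ as $z_1\prec\dots\prec z_t$ range over the sequence. Here $\prec$ is the order of the sequence. The sequence is \emph{$r$-homogeneous over} a further vertex $v$ if this remains true when the sets $N(z_iv)$ are allowed as well. These are finite versions of the indiscernible sequences of model theory.

By Ramsey's theorem, any sequence which is long enough in terms of $r$, $L$ and $q$ has a subsequence of length $q$ of either kind. The reverse of a homogeneous sequence is homogeneous. A term is \emph{interior} if there are at least $r$ terms on each side of it.

\begin{fact}\label{clone}
In an $r$-homogeneous sequence (possibly over $v$), let $B(z)$ be a Boolean expression as above in a variable term $z$ and at most $r/2$ fixed terms. Let $z_0$ and the members of a set $W$ be further terms, no two of which are separated by a fixed term. Let $s<r/2$.
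\begin{enumerate}[(i)]
\item If $|W|=s$, then all but $2n/s$ vertices of $B(z_0)$ lie in $B(z)$ for some $z\in W$.
\item If $|W|=st$, then all but $2tn/s$ vertices of $B(z_0)$ lie in $B(z)$ for at least $t$ terms $z\in W$.
\end{enumerate}
\end{fact}

\begin{proof}
For (i) we may assume $z_0\notin W$. Consider the $s+1$ sets $B(z)$ with $z\in W\cup\{z_0\}$. The unions of $s$ of them have equal sizes to within $n/r$. Hence so do the $s+1$ disjoint sets consisting of the vertices which lie in one specified $B(z)$ and no other. Each of these therefore has size at most $n/(s+1)+n/r\leq2n/s$. For (ii), split $W$ into $t$ sets of size $s$ and apply (i) to each.
\end{proof}

Suppose that $\eps>0$ and a set $Z$ of vertices are given, and let $y,z\in Z$ be distinct. A vertex $d\neq y$ \emph{closes} $(y,z)$ if all but $\eps n$ vertices $w\in N(yd)\cap N(yz)$ form a copy of $C_5$ together with $d$ and three vertices of $Z$.

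\begin{lemma}\label{three}
Suppose that $1/r\ll\eps$. Let $y$ be an interior term of an $r$-homogeneous sequence in $Z$, and let $z$ and $z'$ be terms on opposite sides of $y$. Then all but $\eps n$ vertices of $N(zy)$ close $(y,z')$.
\end{lemma}

\begin{proof}
We may assume that $z\prec y\prec z'$. Choose $1/r\ll1/s_2\ll1/s_1\ll1/t_2\ll1/t_1\ll\eps$, and let $W$ be a set of $s_1t_1$ terms after $y$. For each $t_1$-set $J\subseteq W$ and each term $x\prec y$ put
$$B_J(x):=N(xy)\cap\bigcap_{x'\in J}N(xx').$$
Fact~\ref{clone}(ii), with $z$ as the fixed term, shows that all but $\eps n/2$ vertices of $N(zy)$ lie in $B_J(z)$ for some $J$. Now apply Fact~\ref{clone}(ii) to each $B_J$, using $s_2t_2$ terms before $y$. This excludes at most $2^{|W|}\cdot2t_2n/s_2\leq\eps n/2$ further vertices. For each remaining $d\in N(zy)$ there are a set $I$ of $t_2$ terms before $y$ and a set $J$ of $t_1$ terms after $y$ such that $xyd$ and $xx'd$ are edges for all $x\in I$ and $x'\in J$.

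By Fact~\ref{clone}(i), all but $2n/t_1$ vertices of $N(yz')$ lie in $N(yx')$ for some $x'\in J$. Likewise, for each $x'\in J$, all but $2n/t_2$ vertices of $N(yx')$ lie in $N(xx')$ for some $x\in I$. So all but $2n/t_1+2t_1n/t_2\leq\eps n$ vertices $w\in N(yd)\cap N(yz')$ lie in $N(yx')\cap N(xx')$ for some $x\in I$ and $x'\in J$. Then $y,d,x,x',w$, in this order, form a copy of $C_5$.
\end{proof}

The next lemma also provides cycles which need only two vertices from $Z$.

\begin{lemma}\label{two}
Suppose that $1/n\ll1/M\ll\eps\ll\gamma,1/L\leq1$, and let $Z$ be a set of $M$ vertices. Then there are distinct $y^-,y,y^+\in Z$ such that $P:=N(yy^+)$ and $Q:=N(y^-y)$ have the following properties.
\begin{enumerate}[(i)]
\item For each $\ell$, the sizes of $P\cap V_\ell$ and $Q\cap V_\ell$ differ by at most $\eps n$.
\item All but $\eps n$ vertices of $Q$ close $(y,y^+)$.
\item All but $\eps n$ vertices $v\neq y$ satisfy the following for every $\ell$ with $|P\cap N(yv)\cap V_\ell|\geq\gamma n$. There are at least $\gamma^2n/20$ vertices $d\in V_\ell$ which close $(y,y^+)$, and for which all but $\eps n$ vertices $w\in N(yd)\cap N(yv)$ form a copy of $C_5$ together with $v$, $d$ and two vertices of $Z$.
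\end{enumerate}
\end{lemma}

\begin{proof}
Choose $1/M\ll1/M_1\ll1/M_2\ll1/r\ll\eps$, and take an $r$-homogeneous sequence of length $M_1$ in $Z$. For each interior term $y$ let $y^-$ and $y^+$ be its predecessor and successor. Then (i) holds by homogeneity and (ii) by Lemma~\ref{three}.

Fix $v\notin Z$ and $\ell$. Call an interior term $y$ \emph{bad} if $|N(yy^+)\cap N(yv)\cap V_\ell|\geq\gamma n$ but the conclusion of (iii) fails. Suppose that there are $M_2$ bad terms. Among them choose a subsequence $Y$ of length $r$ which is $r$-homogeneous over $v$, with first term $z$ and last term $y$.

By Fact~\ref{clone}(i) for the original sequence, any $\lceil4/\gamma\rceil$ of the sets $N(zx)$ with $x\in Y\sm\{z\}$ cover all but $\gamma n/2$ vertices of $N(zz^+)$. Since $z$ is bad, some such $x$ satisfies $|N(zx)\cap N(zv)\cap V_\ell|\geq\gamma^2n/10$. By homogeneity over $v$, the set $R:=N(zy)\cap N(zv)\cap V_\ell$ has size at least $\gamma^2n/10-n/r$.

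All but $\eps n$ vertices of $R$ close $(y,y^+)$, by Lemma~\ref{three}. By Fact~\ref{clone}(ii) for $Y$, all but $\eps n$ vertices $d\in R$ lie in $N(xy)\cap N(xv)$ for at least $\lceil 2/\eps\rceil$ terms $x$ of $Y$. For such $d$, Fact~\ref{clone}(i) shows that all but $\eps n$ vertices $w\in N(yd)\cap N(yv)$ lie in $N(xv)$ for one of these $x$. Then $y,d,x,v,w$ form a copy of $C_5$. As $|R|-2\eps n\geq\gamma^2n/20$, the term $y$ is not bad, a contradiction.

So for each $v\notin Z$, fewer than $LM_2$ terms are bad for some $\ell$. By averaging, some interior term is bad for at most $2LM_2n/M_1\leq\eps n-M$ vertices $v\notin Z$. This term satisfies (iii).
\end{proof}

\section{Packing tight five-cycles}\label{sec:cycle}

Throughout this section every pair of vertices has at most $(3/7-\alpha)n$ non-neighbours.

\subsection{Proof of Lemma~\ref{cycleearly}}
Introduce constants with $1/M\ll1/r\ll\eps\ll1/s\ll\alpha$. Take an $r$-homogeneous sequence in $Z=[M]$ with terms $z\prec y\prec z'$, where $y$ is interior. The set $N(zy)$ has at least $\alpha n$ vertices in $[3n/7]$, so by Lemma~\ref{three} one of them, say $d$, closes $(y,z')$. The set $N(yd)\cap N(yz')$ has at least $2\alpha n$ vertices in $[6n/7]$. One of these completes an $(\rb,M)$-early copy.

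Now suppose that there is no $(\sv,M)$-early copy, and put $h=n/35$. From here on we work in the subgraph induced by $U:=[28h]$, and take all neighbourhoods in $U$. Each pair has at most $15h-\alpha n$ non-neighbours and at least $13h$ neighbours. Our assumption is that
\begin{equation}\label{noearly}
\mbox{no copy of $C_5$ in $U$ has three vertices in $[15h]$ and a fourth in $[21h]$.}
\end{equation}
We write $\lesssim$, $\gtrsim$ and $\approx$ for relations which hold up to an error $O(n/\sqrt s)$.

\nib{Two families of sets:}
Take an $r$-homogeneous sequence of length $3r$ in $Z=[M]$. Among its interior terms choose $2s+1$ disjoint blocks of $2s+1$ consecutive terms, with middle terms $y_1\prec\dots\prec y_{2s+1}$. Let $X_i$ be the union of $N(y_iz)$ over the $s$ terms $z\succ y_i$ in the $i$th block. Define $Y_i$ in the same way using the $s$ terms $z\prec y_i$. By Fact~\ref{clone}(i),
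\begin{equation}\label{inside}
|N(y_1y_2)\sm(X_1\cap Y_2)|\approx0 .
\end{equation}

Let $S$ consist of those $d\in N(y_1y_2)$ which close $(y_1,z)$ for every $z\prec y_1$ in the first block, and close $(y_2,z)$ for every $z\succ y_2$ in the second block. By Lemma~\ref{three} this excludes at most $2s\eps n$ vertices, so
\begin{equation}\label{bigS}
|U\sm S|\leq15h-\alpha n/2 .
\end{equation}
By~\eqref{noearly} and the definition of closing,
\begin{equation}\label{avoid}
|N(y_1d)\cap Y_1|\approx0\quad\mbox{and}\quad|N(y_2d)\cap X_2|\approx0\quad\mbox{for all $d\in S\cap[21h]$.}
\end{equation}
Such a vertex $d$ exists by~\eqref{bigS}. Hence $|Y_1|,|X_2|\lesssim15h$, and by homogeneity the same bound holds for all $X_i$ and $Y_i$.

\nib{Their intersections:}
By homogeneity, each of $|X_i\cap X_j|$, $|Y_i\cap Y_j|$, $|X_i\cap Y_j|$ and $|Y_i\cap X_j|$ is constant to within $n/r$ over all $i<j$. Expanding the square gives
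$$\Big\|\frac1s\sum_{i\leq s}\one_{X_i}-\frac1s\sum_{i\geq s+2}\one_{X_i}\Big\|_2^2\leq\frac{2n}s+\frac{4n}r .$$
Take the inner product of this vector with $\one_{Y_{s+1}}$. The Cauchy--Schwarz inequality and~\eqref{inside} yield
\begin{equation}\label{swap}
|Y_1\cap X_2|\approx|X_1\cap Y_2|\gtrsim13h .
\end{equation}
(This is a finite instance of the fact that spreadable sequences are exchangeable~\cite{RN}.) Similarly, expanding $\|\frac1s\sum_{i\leq s}(\one_{X_i}-\one_{Y_i})\|_2^2\geq0$ gives
$$|X_1\cap X_2|+|Y_1\cap Y_2|\gtrsim|X_1\cap Y_2|+|Y_1\cap X_2|\gtrsim26h .$$
Therefore $|X_1\sm X_2|\lesssim2h$ or $|Y_2\sm Y_1|\lesssim2h$. In either case~\eqref{inside} implies that
\begin{equation}\label{rest}
|S\sm(Y_1\cup X_2)|\lesssim2h .
\end{equation}

\nib{The set $S$ is dense:}
Let $d\in S\cap[15h]$ and $d'\in S\cap[21h]$ be distinct, and put $B=N(y_1d)\cap N(y_2d')$. By~\eqref{avoid} and~\eqref{swap}, both neighbourhoods lie almost entirely in $U\sm(Y_1\cap X_2)$, a set of size $\lesssim15h$. So $|B|\gtrsim13h+13h-15h=11h$. Also $|B\cap S|\lesssim2h$ by~\eqref{avoid} and~\eqref{rest}, so $|B\sm S|\gtrsim9h$.

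If some $w\in B$ lay in $N(dd')$, then $d,y_1,y_2,d',w$ would form a copy of $C_5$, contrary to~\eqref{noearly}. So every vertex of $B\sm S$ is a non-neighbour of $dd'$. It follows that $dd'$ has at most $6h$ non-neighbours in $S$.

\nib{A cycle in $S$:}
Finally let $Z$ instead consist of the first $M$ vertices of $S$, which lie in $[15h]$ by~\eqref{bigS}. Take an $r$-homogeneous sequence in $Z$ with terms $z\prec y\prec z'$, where $y$ is interior. Then $|S\cap N(zy)\cap[21h]|\geq\alpha n/2$, so some $d$ in this set closes $(y,z')$. Moreover $|S\cap N(yd)\cap N(yz')|\geq13h-6h-6h>\eps n$. We obtain a copy of $C_5$ containing $d$ and three vertices of $Z$, contrary to~\eqref{noearly}.\qed

\subsection{Proof of Lemma~\ref{cyclelabel}}
Suppose that $\lambda:V(H)\to\Z_p$ is not constant, and that every copy of $C_5$ has label sum $c$. Write $V_x:=\lambda^{-1}(x)$. Adding $t$ to all labels gives another such labelling, with sum $c+5t$.

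\nib{There are few labels:}
Let $s$ be a large absolute constant and let $v$ be a vertex. By Hoeffding's inequality, with probability at least $1/2$ a random $s$-set containing $v$ induces a $3$-graph of minimum codegree greater than $s/2$. By Theorem~\ref{cover} it then contains a copy of $C_5$ through $v$. So at least $\binom{n-1}4/\big(2\binom{s-1}4\big)$ sets of four vertices form a copy of $C_5$ with $v$. No set does so with two vertices of different labels. Hence at most $L:=s^4$ labels occur.

Choose $1/n\ll1/M\ll\eps\ll\gamma\ll\alpha,1/L$. We say that a set \emph{has label $x$} if all but $L\gamma n$ of its vertices lie in $V_x$. It is \emph{large} if it has at least $(1/7+\alpha)n$ vertices. Any two neighbourhoods share at least $(1/7+2\alpha)n$ vertices, so if their intersection has label $x$ then it contains a large subset of $V_x$.

\nib{Pivots:}
Call $y$ a \emph{pivot} if it is the vertex $y$ of Lemma~\ref{two} for some monochromatic set $Z$, the partition being that into label classes. All but $LM$ vertices are pivots. For each pivot fix one such outcome of the lemma, with sets $P_y$ and $Q_y$.

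An ordered pair $(y,v)$ of distinct vertices is \emph{good} if $y$ is a pivot and $v$ is not an exception in Lemma~\ref{two}(ii) or (iii). For each pivot $y$, the pair $(y,v)$ is good for all but $3\eps n$ vertices $v$. A pivot $y$ is \emph{typical} if also $(v,y)$ is good for all but $\sqrt\eps n$ vertices $v$. All but $5\sqrt\eps n$ vertices are typical pivots.

Let $(y,v)$ be good, with $\lambda(y)=i$ and $\lambda(v)=j$. Since all copies of $C_5$ have sum $c$, Lemma~\ref{two} gives the following.
\begin{itemize}
\item[(A)] If $v\in Q_y$, then $P_y\cap N(yv)$ has label $c-3i-j$.
\item[(B)] If $|P_y\cap N(yv)\cap V_x|\geq\gamma n$, then there are at least $\gamma^2n/20$ vertices $d\in V_x$ such that $N(yv)\cap N(yd)$ has label $c-2i-j-x$ and $P_y\cap N(yd)$ has label $c-3i-x$.
\end{itemize}
We call the vertices $d$ in (B) \emph{witnesses} for $(y,v)$.

Let $\Lambda$ be the set of labels of pivots. Given a pivot $y$, apply (A) and then (B) to a good pair $(y,v)$ with $v\in Q_y$. The set $N(yv)\cap N(yd)$ then has label $\lambda(y)$. So $V_x$ is large for every $x\in\Lambda$, whilst $|V_x|<M$ for $x\notin\Lambda$.

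If $\Lambda=\{x\}$, then Theorem~\ref{cover} applied within $V_x$ gives $c=5x$. Applied within $V_x\cup\{v\}$ it then gives $\lambda(v)=x$ for every $v$. Hence $|\Lambda|\geq2$.

\begin{claim}\label{pattern}
Let $(y,v)$ be good, with $\lambda(y)=i\neq j=\lambda(v)$. Then there are $x_1,x_2,x_3\in\Lambda$ with
\begin{equation}\label{eqs}
x_1+x_2=c-2i-j\quad\mbox{and}\quad x_3=x_2+j-i
\end{equation}
such that every witness $d$ lies in $V_{x_1}$, and the sets
$$P_y\cap N(yv),\qquad N(yv)\cap N(yd),\qquad P_y\cap N(yd)$$
have labels $x_1,x_2,x_3$ respectively. They contain disjoint large sets $D_t\subseteq V_{x_t}$, for $t=1,2,3$, such that $D_3\cap N(yv)=\emptyset$ and fewer than $2n/7$ vertices lie outside $D_1\cup D_2\cup D_3$. If $v\in Q_y$, then $(x_1,x_2,x_3)=(c-3i-j,i,j)$.
\end{claim}

\begin{proof}
Since $i\neq j$, the two labels in (B) differ. So at most $2L\gamma n$ vertices lie in all of $P_y$, $N(yv)$ and $N(yd)$. Suppose that two witnesses $d,d'$ have different labels. Then (B) gives the same bound for any three of the sets $P_y$, $N(yv)$, $N(yd)$, $N(yd')$. This is impossible, as their sizes sum to more than $16n/7$.

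So (B) applies to just one label $x_1$, and $P_y\cap N(yv)$ has this label. The other two labels and~\eqref{eqs} come from (B). The sizes of the three pairwise intersections sum to at least $3\delta(H)-n\geq(5/7+3\alpha)n$. Remove from them the triple intersection and all wrongly labelled vertices to obtain $D_1,D_2,D_3$. The last statement follows from (A) and~\eqref{eqs}.
\end{proof}

We call $(x_1,x_2,x_3)$ the \emph{pattern} of $(y,v)$, and the complement of $D_1\cup D_2\cup D_3$ its \emph{remainder}. A remainder cannot contain two disjoint large sets. Hence $|\Lambda|\leq4$, and if $|\Lambda|=4$ then the three entries of every pattern are distinct.

\nib{Comparing the two patterns of a pair:}
Let $i,j\in\Lambda$ be distinct and put $\Delta=j-i$. Choose $y\in V_i$ and $v\in V_j$ such that $(y,v)$ and $(v,y)$ are both good. Let their patterns be $(x_1,x_2,x_3)$ and $(z_1,z_2,z_3)$, with sets $D_t$ and $D'_t$ respectively. Then
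$$x_1+x_2=z_1+z_2+\Delta,\qquad x_3=x_2+\Delta,\qquad z_3=z_2-\Delta .$$
For $t\in\{1,2\}$ the set $D'_t$ lies in $N(yv)$, and so avoids $D_3$. Therefore
\begin{equation}\label{left}
\mbox{if $t\in\{1,2\}$ and $z_t\notin\{x_1,x_2\}$, then $D'_t$ lies in the remainder of $(y,v)$.}
\end{equation}
This cannot happen for both values of $t$. So there are $a$ and $b$ such that, as multisets,
\begin{equation}\label{common}
\{x_1,x_2\}=\{a,b+\Delta\}\quad\mbox{and}\quad\{z_1,z_2\}=\{a,b\}.
\end{equation}

Suppose that $p$ is odd. Then $\Lambda$ contains three distinct labels in arithmetic progression with difference $\Delta$. Indeed, we can take $b,b+\Delta,x_3$ if $x_2=b+\Delta$, or $z_3,b,b+\Delta$ if $z_2=b$, or $z_3,a,x_3$ if $x_2=z_2=a$. In particular $|\Lambda|\geq3$, and every non-zero difference of $\Lambda$ occurs at least twice. If $|\Lambda|=3$, then $\Lambda$ is itself such a progression, and its difference $2\Delta$ occurs twice only if $p=3$.

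Now let $|\Lambda|=4$, so $p\geq5$. Then $a$, $b$ and $b+\Delta$ are distinct. By~\eqref{left} the remainder of $(y,v)$ contains a large subset of $V_b$. It also contains the class of the label missing from the pattern, so this label is $b$. Thus $x_3\notin\{a,b,b+\Delta\}$, and by symmetry the same is true of $z_3$. So $x_3=z_3$, that is, $z_2=x_2+2\Delta$. As $p\geq5$, we must have $(x_2,z_2)=(a,b)$ or $(x_2,z_2)=(b+\Delta,a)$. Accordingly
\begin{equation}\label{fourAP}
\begin{split}
&\Lambda=\{a,a+\Delta,a+2\Delta,a+3\Delta\}\mbox{ and }b=a+2\Delta,\quad\mbox{or}\\
&\Lambda=\{b,b+\Delta,b+2\Delta,b+3\Delta\}\mbox{ and }a=b+3\Delta .
\end{split}
\end{equation}
So every non-zero difference of $\Lambda$ occurs at least three times. Applied to $3\Delta$, this forces $p=5$.

Translate the labels so that $\Lambda=\Z_5\sm\{0\}$. The progression in~\eqref{fourAP} then starts at $\Delta$, so $a+b\in\{-\Delta,0\}$. By~\eqref{eqs} we have $a+b=c-2j-i$, whence $c\in\{2i+j,2j+i\}$. This holds for each of the six pairs $\{i,j\}\subseteq\Lambda$. But the equation $2i+j=c$ has at most four solutions in $\Lambda^2$, a contradiction.

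We conclude that $p\in\{2,3\}$ and $\Lambda=\Z_p$. Translate the labels so that $c=0$.

\nib{The case $p=3$:}
Let $y\in V_1$ be a pivot. Then $Q_y$ has at least $n/7$ vertices outside $V_1$. Indeed, this is clear unless some $v\in Q_y\cap V_1$ makes $(y,v)$ good; in that case $P_y\cap V_2$ is large by (A), and we use Lemma~\ref{two}(i). A good pair $(y,v)$ with $v\in Q_y\sm V_1$ has pattern $(0,1,0)$ if $v\in V_0$, and pattern $(1,1,2)$ if $v\in V_2$. The first implies $|V_0|>2n/7$ and the second implies $|V_0|<2n/7$.

Suppose first that $|V_0|>2n/7$, so that every pattern contains $0$. By~\eqref{eqs}, a good pair in $V_0\times V_1$ then has pattern $(0,2,0)$ or $(2,0,1)$. In either case its neighbourhood contains a large subset of $V_2$. Choose a typical pivot $y\in V_1$ and $v\in Q_y\cap V_0$ with $(y,v)$ and $(v,y)$ good. Choose also a witness $d\in V_0$ for $(y,v)$ with $(d,y)$ good. Then $N(yv)\cap V_2$ and $N(yd)\cap V_2$ are large. They share at most $L\gamma n$ vertices, as $N(yv)\cap N(yd)$ has label $1$. So $|V_2|>2n/7$, which is impossible because $V_2$ lies in the remainder of $(y,v)$.

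Suppose instead that $|V_0|<2n/7$. Then each pivot $y\in V_1$ lies in a good pair $(y,v)$ with pattern $(1,1,2)$. Its remainder contains $V_0$, so $|V_2\sm D_3|<n/7$. Since $D_3\subseteq P_y$ is large, Lemma~\ref{two}(i) gives $|Q_y\cap V_2|\geq|V_2|/2+\alpha n/3$. By negating the labels, we also have $|Q_v\cap V_1|\geq|V_1|/2+\alpha n/3$ for each pivot $v\in V_2$. So we can choose $y\in V_1$ and $v\in V_2$ with $v\in Q_y$, $y\in Q_v$, and both $(y,v)$ and $(v,y)$ good. Their patterns are $(1,1,2)$ and $(2,2,1)$, contrary to~\eqref{common}.

\nib{The case $p=2$:}
By~\eqref{eqs}, a good pair in $V_0\times V_1$ has $x_1\neq x_2$. So
\begin{equation}\label{both}
\mbox{$N(vy)\cap V_0$ and $N(vy)\cap V_1$ are large for every good $(v,y)\in V_0\times V_1$.}
\end{equation}
Fix a typical pivot $y\in V_1$, and write $P^x=P_y\cap V_x$ and $Q^x=Q_y\cap V_x$. A good pair $(y,v)$ with $v\in V_0$ has pattern $(0,0,1)$ or $(1,1,0)$. In particular $P^0$ and $P^1$ are large. Let $W$ be the set of those $v\in V_0$ for which $(y,v)$ is good and has pattern $(0,0,1)$.

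Count the pairs $(u,v)\in P^0\times V_0$ for which $yuv$ is an edge. By~\eqref{both} there are at least $(|P^0|-\sqrt\eps n)(1/7+\alpha)n$. On the other hand there are at most $|W||P^0|+(3\eps+L\gamma)n^2$. Hence $|W|\geq n/7$.

The set $P_y\cap N(yv)$ has label $0$ for every $v\in W$, and by (A) also for all but $3\eps n$ vertices $v\in Q^1$. So for some $u\in P^1$, the pair $yu$ has at most $8L\gamma n$ neighbours in $W\cup Q^1$. Therefore $|W|+|Q^1|\leq(3/7-\alpha/2)n$, and Lemma~\ref{two}(i) gives $|P^1|<2n/7$.

Finally take $v\in W$ with $(v,y)$ good, and a witness $d$ for $(y,v)$. As the pattern is $(0,0,1)$, all but $2L\gamma n$ vertices of $P^0\cup(N(yv)\cap V_1)$ are non-neighbours of $yd$. By~\eqref{both} this gives $|P^0|<2n/7$. So $|P_y|<4n/7$, contradicting the codegree condition.\qed

\section{Packing books}\label{sec:book}

\subsection{Proof of Lemma~\ref{bookearly}}
Every $(k-1)$-set has at most $(\beta-\alpha)n$ non-neighbours. So each $(k-1)$-subset of $[M]$ has at least $\alpha n/2$ neighbours in $[\beta n]\sm[M]$. Some $b\in[\beta n]\sm[M]$ is therefore a neighbour of at least an $\alpha/2$ proportion of these subsets. By averaging there is a $(k-2)$-set $Q\subseteq[M]$ such that $N(Q\cup\{b\})$ contains a $(k-1)$-set $P\subseteq[M]$. Choose $v\in N(Q\cup\{b\})\cap N(P)$ with $v\leq2\beta n$. The book with spine $Q\cup\{b\}$ and pages $P\cup\{v\}$ is $(\rb,M)$-early.

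Now let $k$ be odd, and suppose that there is no $(\sv,M)$-early copy. We work in the subgraph induced by $[(2\beta-g)n]$, in which all neighbourhoods have size at least $(\beta-g+\alpha)n$. Note that $0<g\leq\beta/2$. Choose $1/M\ll\xi\ll\eta\ll\alpha$, and put $\eta_j=(\alpha/4)^j$.

\nib{A stable set of early vertices:}
For $Z\subseteq[M]$ let $\Gamma(Z)$ be the union of the neighbourhoods of the $(k-1)$-subsets of $Z$. Start with $Z=[M]$. While possible, replace $Z$ by a subset of size at least $\eta|Z|$ so as to reduce $|\Gamma(Z)|$ by more than $\xi n$. The process stops with $|Z|\geq\eta^{1/\xi}M$.

Call a $(k-1)$-set $S$ \emph{rich} if $|N(S)\cap Z|\geq\eta|Z|$. In that case $|\Gamma(Z)\sm\Gamma(N(S)\cap Z)|\leq\xi n$. So we have the following.
\begin{itemize}
\item[($*$)] If $S$ is rich, then all but $\xi n$ vertices of $N(S)\cap\Gamma(Z)$ are pages of books with spine $S$ whose other pages lie in $Z$.
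\end{itemize}

For a set $B$ of $j\leq k$ vertices outside $Z$, its \emph{density} is the proportion of $(k-j)$-subsets of $Z$ which form an edge with $B$. By averaging, some $(k-1)$-set $S_0\subseteq Z$ has at most $\eta_1n$ neighbours of density less than $\eta_1$. Let $I$ be the set of those $v\in N(S_0)\sm Z$ which have density at least $\eta_1$ and satisfy $v\leq(\beta+g)n$. Then $I\subseteq\Gamma(Z)$ and $|I|\geq(g+\alpha/2)n$, and $I$ contains a vertex $b\leq\beta n$.

We shall show that for every odd $j\leq k$ there is a $j$-set $B$ of density at least $\eta_j$ with $b\in B\subseteq I$. For $j=k$ such a set is an edge. It is then the set of pages of an $(\sv,M)$-early book with spine $S_0$, which is the desired contradiction.

\nib{Adding two vertices at a time:}
For $j=1$ take $B=\{b\}$. Suppose that $B$ is given for some odd $j\leq k-2$. For a $(k-j-2)$-set $Q\subseteq Z$, let $G_Q$ be the graph of pairs which form an edge with $B\cup Q$. For at least an $\eta_j/2$ proportion of the sets $Q$, this graph has density at least $\eta_j/2$ on $Z\sm Q$. Fix such a $Q$.

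Let $Y$ be the set of vertices of $Z$ with at least $\eta|Z|$ neighbours in $Z$ in the graph $G_Q$. Then $|Y|\geq\eta_j|Z|/4$. Let $J$ be the set of all vertices with at least $\eta|Z|$ neighbours in $Y$. Summing the degrees of the vertices of $Y$ gives $|Y|(\beta-g+\alpha)n\leq|Y||J|+\eta|Z|n$, so $|J|\geq(\beta-g+\alpha/2)n$.

For each $v\in Y\cup J$ the set $B\cup Q\cup\{v\}$ is rich. A book with this spine, with one page in $I$ and the others in $Z$, would be $(\sv,M)$-early: apart from $b$ and $v$, its vertices outside $Z$ are $j\leq k-2$ vertices of $I$. So by ($*$), each $v\in Y\cup J$ has at most $\xi n$ neighbours in $I$. Applied to $v\in Y$, this shows that $|J\cap I|\leq\xi n/\eta$.

Put $I'=I\sm B$, so $|I'|\geq gn$. In $G_Q$, a vertex of $I'$ has on average at least
$$|J|-\xi n/\eta-\xi n^2/|I'|\geq(\beta-g)n$$
non-neighbours in $J\sm I$. It therefore has on average at most $(g-\alpha)n$ non-neighbours in $I'$. So $G_Q$ has density at least $\alpha$ on $I'$. Averaging over $Q$, we find two vertices of $I'$ whose addition to $B$ gives a set of density at least $\alpha\eta_j/2\geq\eta_{j+2}$.\qed

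\subsection{Proof of Lemma~\ref{booklabel}}
Let $\lambda:V(H)\to\Z_p$ be non-constant, with sum $c$ on every copy of $F_k$. Any two neighbourhoods share at least $2\alpha n\geq2k$ vertices. Call two $(k-1)$-sets \emph{adjacent} if one lies in the neighbourhood of the other. If $S$ and $P$ are adjacent, then they form a book with any common neighbour. Thus
\begin{equation}\label{b1}
\mbox{every vertex of $N(S)\cap N(P)$ has label $c-\lambda(S)-\lambda(P)$.}
\end{equation}
It follows that
\begin{equation}\label{b2}
\mbox{if $S,S'$ are each adjacent to $P$ and $P'$, then $\lambda(S)=\lambda(S')$ or $\lambda(P)=\lambda(P')$.}
\end{equation}
Indeed, otherwise~\eqref{b1} shows that no vertex lies in three of the four neighbourhoods, although their sizes sum to more than $2n$. By taking for $P$ and $P'$ two subsets of $N(S)\cap N(S')$ which differ in one vertex, we deduce that
\begin{equation}\label{b3}
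\mbox{if $\lambda(S)\neq\lambda(S')$, then $\lambda$ is constant on $N(S)\cap N(S')$.}
\end{equation}

Call a $(k-1)$-set $S$ \emph{mixed} if $\lambda$ is not constant on $N(S)$. A mixed set exists, because the neighbourhoods pairwise intersect and cover $V(H)$. Let $S$ be any mixed set. Each $v\in N(S)$ lies in an edge $e\subseteq N(S)$. By~\eqref{b1} with $P=e\sm\{v\}$, its label occurs at least $2k$ times in $N(S)$.

Fix $u,u'\in N(S)$ with different labels, and let $Q$ be any $(k-2)$-subset of $N(S)\sm\{u,u'\}$. By~\eqref{b3}, all vertices of $W:=N(Q\cup\{u\})\cap N(Q\cup\{u'\})$ have the same label $x$. Both $S$ and any $(k-1)$-subset of $W$ are adjacent to $Q\cup\{u\}$ and $Q\cup\{u'\}$, so~\eqref{b2} gives $(k-1)x=\lambda(S)$. Also, for $w\in W$ we have $u,u'\in N(Q\cup\{w\})\cap N(S)$, so~\eqref{b3} gives $\lambda(Q)+x=\lambda(S)$. Hence $(k-1)\lambda(Q)=(k-2)\lambda(S)$ for every choice of $Q$. As $k\geq3$, two choices of $Q$ have different sums. So $p$ divides $k-1$, and $\lambda(S)=(k-1)x=0$.

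Thus no $(k-1)$-set with non-zero sum is mixed. Such sets exist as $\lambda$ is not constant, and their neighbourhoods pairwise intersect, so these neighbourhoods all carry one common label. Since $p$ divides $k-1$, translating the labels does not change the sums of $(k-1)$-sets. We may therefore take the common label to be $0$. In particular, more than half of the vertices have label $0$.

A mixed set has $k-1$ neighbours with the same label $b\neq0$. These form an edge with some vertex of label $0$. Removing a vertex of label $b$ from this edge leaves a $(k-1)$-set with sum $(k-2)b=-b\neq0$ and a neighbour of label $b$. This is a contradiction.\qed

\section{Concluding remarks}\label{sec:conc}

\subsection{Exact thresholds}
Proposition~\ref{lower} gives $\delta(F,n)\geq(1+\tau(F))n/2-k$ for each $F$ considered here. We expect this to be the true value up to an additive constant. A proof would presumably require stability versions of Lemmas~\ref{cycleearly} and~\ref{bookearly}.

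\subsection{Divisibility}
For books, Lemma~\ref{booklabel} excludes divisibility obstructions as soon as the codegree exceeds $n/2+o(n)$, well below the packing threshold. Our proof of Lemma~\ref{cyclelabel} uses the constant $4/7$ in several places. We do not know whether that lemma remains true with $1/2$ in its place.

\end{document}
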